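\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption A}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}

\title{A short proof of the critical mass phenomenon\\ for a kinetic model of chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bournaveas and Calvez showed that spherically symmetric solutions of a planar kinetic model of chemotaxis blow up when the mass is large, and are global when it is small. We give short proofs of both statements, under weaker hypotheses. Global existence follows from one linear inequality for the maximum of the spatial density. The argument uses no comparison function and no symmetry, and it allows a larger mass. Blow-up follows from a nonnegative functional which decreases at a fixed rate. It gives the original threshold and requires only a first moment.
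\end{abstract}

\section{Introduction}

We consider the Othmer--Dunbar--Alt model \cite{ODA} for cells moving in the plane, with the turning kernel $\chi_0(v\cdot\nabla S)_+$ studied by Bournaveas and Calvez \cite{BC}:
\begin{equation}\label{model}
\left\{\begin{array}{l}
\partial_t f+v\cdot\nabla_x f=Q(f):=\chi_0(v\cdot\nabla S)_+\,\rho-\chi_0\omega|\nabla S|\,f\,,\qquad t>0,\ x\in\RR^2,\ v\in V,\medskip\\
\displaystyle -\Delta S+\alpha S=\rho=\int_V f\,dv\,.
\end{array}\right.
\end{equation}
Here $V=\mathcal B(0,R)$, $\omega=2R^3/3$, $\chi_0>0$ and $\alpha\geq0$. The second equation means that
\begin{equation}\label{kernel}
\nabla S=G_\alpha*\rho\,,\qquad G_\alpha(z)=-\frac{z}{2\pi|z|^2}\int_0^\infty e^{-u-\alpha|z|^2/(4u)}\,du\,,
\end{equation}
where $G_\alpha$ is the gradient of the logarithmic kernel if $\alpha=0$, and of the Bessel kernel if $\alpha>0$.

\subsection{The main results (blow-up vs.\ global existence)}

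\begin{assumption}[Initial datum]
The datum $f_0$ is a nonnegative element of $L^1\cap L^\infty(\RR^2\times V)$. We write
\[
M=\iint f_0\,dvdx\,,\qquad \mu=\chi_0R^2M=\frac{\chi_0|V|M}{\pi}\,,\qquad J_0=\iint|x|f_0\,dvdx\in[0,\infty]\,.
\]
\end{assumption}

Such a datum generates a unique solution on a maximal interval $[0,T^*)$, see Section \ref{sec:local}. We call $f_0$ \emph{spherically symmetric} if $f_0(\Theta x,\Theta v)=f_0(x,v)$ for all rotations $\Theta$.

\begin{definition}[Blow-up]
The solution blows up if $\|f(t)\|_{L^p_xL^q_v}$ is unbounded on $[0,T^*)$ for every $p>2$ and $q\geq1$. This range contains all the exponents considered in \cite{BC}.
\end{definition}

\begin{theorem}[Large mass, $\alpha=0$]\label{thm:BU}
Let $\alpha=0$, and let $f_0$ satisfy Assumption A and be spherically symmetric, with $J_0<\infty$. If
\begin{equation}\label{large}
M>\frac{32\pi}{\chi_0|V|}\,,\qquad\text{that is,}\quad\mu>32\,,
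\end{equation}
then the solution blows up in finite time, and $T^*\leq\dfrac{5\mu}{\mu-32}\,\dfrac{J_0}{RM}$.
\end{theorem}

\begin{corollary}[Large mass, $\alpha>0$]\label{cor:BU}
Let $\alpha>0$, and let $f_0$ be as in Theorem \ref{thm:BU}, with $\mu>32$. The solution blows up in finite time if
\begin{equation}\label{concentrated}
\sqrt\alpha\,J_0\leq\frac M{50}\Big(1-\frac{32}\mu\Big)\,,
\end{equation}
and in particular if $\alpha\iint|x|^2f_0\,dvdx\leq\frac M{2500}\big(1-\frac{32}\mu\big)^2$.
\end{corollary}

\begin{theorem}[Small mass, no symmetry]\label{thm:GE}
Let $\alpha\geq0$ and let $f_0$ satisfy Assumption A. If
\begin{equation}\label{small}
M<\frac{\pi}{\chi_0|V|}\,,\qquad\text{that is,}\quad\mu<1\,,
\end{equation}
then the solution is global, and for all $t\geq0$,
\begin{equation}\label{bounds}
\|\rho(t)\|_\infty\leq\frac{|V|}{1-\mu}\|f_0\|_\infty\,,\qquad\|f(t)\|_\infty\leq\frac{3\pi}{2(1-\mu)}\|f_0\|_\infty\,.
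\end{equation}
Hence $f(t)$ is bounded in $L^p_xL^q_v$, uniformly in time, for all $1\leq q\leq p\leq\infty$. This excludes blow-up in infinite time.
\end{theorem}

The small mass criterion of \cite{BC} is expressed through the function
\[
\Omega(\gamma)=1+\frac1\pi\int_{-\pi/2}^{\pi/2}|\sin\theta|^{-\gamma}\,d\theta\,,\qquad0<\gamma<1\,.
\]

\begin{corollary}[The criterion of Bournaveas and Calvez]\label{cor:GE}
The conclusions of Theorem \ref{thm:GE} hold if $f_0$ satisfies Assumption A and, for some $0<\gamma<1$,
\begin{equation}\label{old}
M\leq\frac{4\pi\gamma}{\chi_0|V|\,\Omega(\gamma)}\,.
\end{equation}
\end{corollary}

These statements compare with those of \cite{BC} as follows.
\begin{enumerate}[(i)]
\item The threshold \eqref{large} is the same. A finite second moment is assumed in \cite{BC}, and this implies $J_0<\infty$.
\item The existence theorem of \cite{BC} assumes \eqref{old}, spherical symmetry, and $f_0\leq k_0|x|^{-\gamma}$. We need neither of the last two hypotheses.
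\item For the best $\gamma$, condition \eqref{old} allows $\mu$ up to about $0.806$, against $\mu<1$ here. We do not address the range $1\leq\mu\leq32$. A numerical study of this type of model can be found in \cite{CY}.
\item The pointwise bound obtained in \cite{BC} is singular at the origin, whereas \eqref{bounds} is uniform. The former is also easily recovered from the latter (Remark \ref{rem:k}).
\end{enumerate}

Section \ref{sec:local} contains an elliptic estimate and the local theory. Section \ref{sec:BU} treats large mass and Section \ref{sec:GE} small mass; they can be read in either order. The Appendix justifies two differentiations under the integral sign. No result of \cite{BC} is assumed.

\subsection{Earlier work and the origin of the arguments}

We know of no proof of the dichotomy other than the one in \cite{BC}.

\paragraph{Small mass.}
In \cite{BC} the solution is compared with a singular supersolution. The comparison is carried out in localized $L^p_xL^q_v$ norms. It requires a set of admissible exponents, an interpolation lemma, and a second local existence theory in these spaces.

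We return to the older method of discarding the loss term in Duhamel's formula and using dispersion \cite{CMPS,BCGP,BC08}. The dispersion bound itself is classical \cite{BD,CP}. It is explained in \cite{BC} that this method narrowly fails for \eqref{model}, and that an endpoint Strichartz estimate would repair it. (For general data, the endpoint estimate for free transport was later disproved \cite{BBGL}.) Our observation is that the failure comes only from interpolating before integrating in time. We have
\[
\int_V\rho(x-sv)\,dv\leq\min\Big(|V|\,\|\rho\|_\infty,\ \frac M{s^2}\Big)\,.
\]
The interpolated bound with the right homogeneity is the geometric mean of the two, which behaves like $1/s$ and is not integrable. The minimum itself is integrable, and its integral has the right homogeneity. The explicit threshold \eqref{small} then comes from an inequality of Ahlfors and Beurling \cite{AB}, reproved as Lemma \ref{lem:elliptic}.

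\paragraph{Large mass.}
The virial computation is due to Bournaveas and Calvez, and so is the fact that the loss term contributes an exact time derivative under spherical symmetry. They use that the corresponding primitive, called $K$ in \cite{BC}, is nonnegative, and they integrate twice to make the second moment vanish. We write this primitive as $\frac1{4\pi}\iint\max(|x|,|y|)\rho(x)\rho(y)\,dxdy$. In this form it is differentiated in one line, and for large mass it visibly dominates the virial $\iint(x\cdot v)f\,dvdx$. The second moment then drops out of the argument. For $\alpha>0$, a linear first order inequality replaces the nonlinear integro-differential inequality of \cite{BC}.

\section{Preliminaries: the local in time theory}\label{sec:local}

A solution on $[0,T]$ is a bounded function $f\in C([0,T];L^1(\RR^2\times V))$ such that
\begin{equation}\label{duhamel}
f(t,x,v)=f_0(x-tv,v)+\int_0^tQ(f)(t-s,x-sv,v)\,ds\,.
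\end{equation}
Pointwise relations are meant almost everywhere. For $\xi\in\RR^2$, polar coordinates give $\int_V(v\cdot\xi)_+dv=\omega|\xi|$ and $\int_Vv\,(v\cdot\xi)_+dv=\frac{\pi R^4}8\xi$. With $j=\int_Vvf\,dv$ we therefore have
\begin{equation}\label{moments}
\int_VQ(f)\,dv=0\,,\qquad\int_Vv\,Q(f)\,dv=\chi_0\frac{\pi R^4}8\,\rho\nabla S-\chi_0\omega|\nabla S|\,j\,.
\end{equation}

\begin{proposition}\label{prop:local}
Under Assumption A there is a unique solution on a maximal interval $[0,T^*)$. It is nonnegative, has mass $M$, and is spherically symmetric if $f_0$ is. If $T^*<\infty$, then $\|\rho(t)\|_p$ is unbounded on $[0,T^*)$ for every $2<p\leq\infty$, and the solution blows up.
\end{proposition}

The proof is the usual contraction argument. It rests on the following estimate, whose constant will matter in Section \ref{sec:GE}.

\begin{lemma}[Elliptic estimate]\label{lem:elliptic}
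If $\rho\geq0$ and $\alpha\geq0$, then
\[
\|G_\alpha*\rho\|_\infty\leq\sqrt{\frac{\|\rho\|_1\|\rho\|_\infty}{4\pi}}\,.
\]
\end{lemma}

\begin{proof}
Fix $x$ and a unit vector $e$. Let $(r,\theta)$ be the polar coordinates of $y-x$, with $\theta$ measured from $e$. The integral in \eqref{kernel} lies in $[0,1]$, so for every $\lambda>0$,
\[
2\pi\,e\cdot G_\alpha(x-y)\leq\frac{(\cos\theta)_+}r\leq\lambda+\Big(\frac{\cos\theta}r-\lambda\Big)_+\,.
\]
Integration against $\rho(y)\,dy$ gives
\[
2\pi\,e\cdot(G_\alpha*\rho)(x)\leq\lambda\|\rho\|_1+\|\rho\|_\infty\int_{-\pi/2}^{\pi/2}\int_0^\infty(\cos\theta-\lambda r)_+\,drd\theta=\lambda\|\rho\|_1+\frac\pi{4\lambda}\|\rho\|_\infty\,.
\]
The infimum over $\lambda$ is $\sqrt{\pi\|\rho\|_1\|\rho\|_\infty}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $X=L^1\cap L^\infty(\RR^2\times V)$. Lemma \ref{lem:elliptic}, applied to $\rho_+$ and $\rho_-$, shows that the linear map $f\mapsto\nabla S$ is bounded from $X$ to $L^\infty$. Hence
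\[
\|Q(f)-Q(g)\|_X\leq C\big(\|f\|_X+\|g\|_X\big)\|f-g\|_X\,.
\]
Free transport is isometric on $X$ and strongly continuous on $L^1$. Thus \eqref{duhamel} has a unique solution, on a time interval depending only on $\|f_0\|_X$, and it can be continued as long as $\|f(t)\|_X$ stays bounded.

The same holds if $\rho$ is replaced by $|\rho|$ in the gain term. Along characteristics the modified equation reads $y'=a(t)-b(t)y$ with $a\geq0$ and $b$ bounded. Its solution is thus nonnegative, so it solves \eqref{duhamel} and equals $f$. Mass is conserved by \eqref{moments}. Symmetry follows from uniqueness, since the system is invariant under rotations.

Finally, suppose that $T^*<\infty$ and that $\|\rho(t)\|_p$ is bounded for some $p>2$. Since $|z|^{-1}\in L^{p'}+L^\infty$, the field $\nabla S$ is bounded, and so $Q(f)\leq C\|f(t)\|_\infty$. By \eqref{duhamel} and Gronwall's lemma $\|f(t)\|_X$ is bounded, which contradicts maximality. Blow-up follows because $\|\rho\|_p\leq C\|f\|_{L^p_xL^q_v}$.
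\end{proof}

\section{Finite time singularity for large mass}\label{sec:BU}

In this section $f_0$ is spherically symmetric, $J_0<\infty$ and $\mu>32$. Define
\[
J(t)=\int|x|\rho\,dx\,,\qquad L(t)=\int x\cdot j\,dx+\frac{\chi_0\omega}{4\pi}\iint\max(|x|,|y|)\,\rho(t,x)\rho(t,y)\,dxdy\,.
\]
Both are finite on $[0,T^*)$, and $L$ is locally absolutely continuous (see the Appendix).

\subsection{The case $\alpha=0$}

\begin{lemma}[Positivity of $L$]\label{lem:positive}
For any $\alpha\geq0$ we have $\ \dfrac{\mu R}{50}\,J\leq L\leq\dfrac{\mu R}7\,J$.
\end{lemma}

\begin{proof}
Use $|j|\leq R\rho$ and $|x|\leq\max(|x|,|y|)\leq|x|+|y|$. As $\chi_0\omega M/(4\pi)=\mu R/(6\pi)$, we get
\[
\Big(\frac\mu{6\pi}-1\Big)RJ\leq L\leq\Big(\frac\mu{3\pi}+1\Big)RJ\,.
\]
It remains to note that $1<\frac\mu{32}$, that $\frac1{6\pi}-\frac1{32}>\frac1{50}$, and that $\frac1{3\pi}+\frac1{32}<\frac17$.
\end{proof}

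\begin{proof}[Proof of Theorem \ref{thm:BU}]
Let $E=G_0*\rho$ and $m(t,x)=\int_{|y|<|x|}\rho(t,y)\,dy$. Since $\rho$ is radial, the divergence theorem gives $E=-m\,x/(2\pi|x|^2)$. By symmetry in $x$ and $y$,
\begin{equation}\label{newton}
\int\rho\,x\cdot E\,dx=-\frac1{2\pi}\iint_{|y|<|x|}\rho(x)\rho(y)\,dxdy=-\frac{M^2}{4\pi}\,.
\end{equation}
Multiplying \eqref{model} by $x\cdot v$ and using \eqref{moments}, we find
\begin{equation}\label{first}
\frac d{dt}\int x\cdot j\,dx=\iint|v|^2f\,dvdx+\chi_0\frac{\pi R^4}8\int\rho\,x\cdot\nabla S\,dx-\chi_0\omega\int|\nabla S|\,x\cdot j\,dx\,.
\end{equation}
Next, $\partial_t\rho+\nabla\cdot j=0$ and $\nabla_x\max(|x|,|y|)=\frac x{|x|}\mathbf 1_{|y|<|x|}$. Therefore
\begin{equation}\label{second}
\frac d{dt}\iint\max(|x|,|y|)\,\rho(x)\rho(y)\,dxdy=2\int m\,\frac x{|x|}\cdot j\,dx=4\pi\int|E|\,x\cdot j\,dx\,.
\end{equation}
For $\alpha=0$ we have $\nabla S=E$, so the terms containing $j$ cancel in $L'$. We are left with
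\[
L'=\iint|v|^2f\,dvdx-\frac{\chi_0R^4M^2}{32}\leq-\delta\,,\qquad\delta:=R^2M\Big(\frac\mu{32}-1\Big)>0\,.
\]
By Lemma \ref{lem:positive}, $0\leq L(t)\leq\mu RJ_0/7-\delta t$ for all $t<T^*$. This gives the bound on $T^*$, and Proposition \ref{prop:local} gives blow-up.
\end{proof}

\subsection{Adding chemical degradation ($\alpha>0$)}

\begin{proof}[Proof of Corollary \ref{cor:BU}]
Inserting $1-e^{-a}\leq\sqrt a$ in \eqref{kernel}, we obtain
\[
|G_\alpha-G_0|\leq\frac{\sqrt\alpha}{4\pi}\int_0^\infty\frac{e^{-u}}{\sqrt u}\,du\leq\frac{\sqrt\alpha}{2\pi}\,,\qquad\text{so that}\quad\|\nabla S-E\|_\infty\leq\frac{\sqrt\alpha\,M}{2\pi}\,.
\]
The identities \eqref{newton}--\eqref{second} hold for every $\alpha$. Replace $\nabla S$ by $E$ in \eqref{first} and bound the error. With Lemma \ref{lem:positive} this yields
\[
L'\leq-\delta+\chi_0R^4\Big(\frac\pi8+\frac23\Big)\frac{\sqrt\alpha\,M}{2\pi}\,J\leq-\delta+\frac{\mu R^2\sqrt\alpha}5\,J\leq-\delta+bL\,,\qquad b=10R\sqrt\alpha\,.
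\]
The same lemma and \eqref{concentrated} give $bL(0)\leq\frac{32}{35}\delta$. By Gronwall's lemma $0\leq bL(t)\leq\delta-\frac3{35}\delta e^{bt}$ on $[0,T^*)$, whence $T^*<\infty$. The last assertion of the corollary follows from $J_0^2\leq M\iint|x|^2f_0\,dvdx$.
\end{proof}

\section{Global bounded solutions for small mass}\label{sec:GE}

\begin{proof}[Proof of Theorem \ref{thm:GE}]
Fix $T<T^*$ and let $P=\sup_{t\leq T}\|\rho(t)\|_\infty$, which is finite. In \eqref{duhamel}, discard the loss term, bound $\nabla S$ by Lemma \ref{lem:elliptic}, and integrate in $v$. For $t\leq T$ this gives
\[
\rho(t,x)\leq|V|\,\|f_0\|_\infty+\chi_0R\,\sqrt{\frac{MP}{4\pi}}\int_0^t\int_V\rho(t-s,x-sv)\,dvds\,.
\]
The inner integral is at most $|V|P$. It is also at most $M/s^2$, by the change of variables $y=x-sv$. Since
\[
\int_0^\infty\min\Big(|V|P,\ \frac M{s^2}\Big)\,ds=2\sqrt{|V|MP}=R\sqrt{4\pi MP}\,,
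\]
we conclude that
\begin{equation}\label{key}
P\leq|V|\,\|f_0\|_\infty+\mu P\,.
\end{equation}
As $\mu<1$ and $T$ is arbitrary, the first bound in \eqref{bounds} holds on $[0,T^*)$. Proposition \ref{prop:local} then shows that $T^*=\infty$.

For the second bound, note that $Q(f)\leq\chi_0|\nabla S|(RP-\omega f)$ on $[0,T]$. So $f$ cannot increase along a characteristic while it exceeds $RP/\omega$, and $f\leq\max(\|f_0\|_\infty,RP/\omega)$. This proves the bound, because $R|V|/\omega=3\pi/2$. Finally, for $q\leq p$ we have $\|f\|_{L^p_xL^q_v}\leq C\|f\|_{L^p_{x,v}}\leq CM^{1/p}\|f\|_\infty^{1-1/p}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GE}]
Condition \eqref{old} reads $\mu\leq4\gamma/\Omega(\gamma)$, so it suffices to show that $\Omega(\gamma)>4\gamma$. From $\sin\theta\leq\theta$ we get $\Omega(\gamma)\geq1+\frac2\pi\int_0^1\theta^{-\gamma}d\theta$. Hence
\[
\Omega(\gamma)-4\gamma\geq\frac2{\pi(1-\gamma)}+4(1-\gamma)-3\geq\sqrt{\frac{32}\pi}-3>0\,.\qedhere
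\]
\end{proof}

\begin{remark}[The barrier of \cite{BC}]\label{rem:k}\upshape
This remark is not used above. Assume \eqref{old}, $\alpha=0$, spherical symmetry and $f_0\leq k_0|x|^{-\gamma}$. The supersolution of Bournaveas and Calvez is $k(x,v)=k_0\sup_{s\geq0}|x-sv|^{-\gamma}$. It equals $k_0|x|^{-\gamma}$ if $x\cdot v\leq0$, and $k_0(|x|\,|\sin\angle(x,v)|)^{-\gamma}$ otherwise. Thus $\int_Vk\,dv=\frac12|V|\Omega(\gamma)k_0|x|^{-\gamma}$. Since $(v\cdot\nabla S)_+\leq M(x\cdot v)_-/(2\pi|x|^2)$, condition \eqref{old} gives
\[
v\cdot\nabla_xk=\gamma k_0(x\cdot v)_-|x|^{-\gamma-2}\geq\chi_0(v\cdot\nabla S)_+\int_Vk(x,v')\,dv'\,.
\]
We already know that $f$ and $\nabla S$ are bounded. So $w(t)=\|(f(t)-k)_+\|_\infty$ is bounded, and integration along the characteristics which miss the origin gives $w(t)\leq C\int_0^tw(s)\,ds$. Hence $f\leq k$ for all times, which is the pointwise estimate of \cite{BC}.
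\end{remark}

\section*{Appendix: Differentiating the moments}

Fix $T<T^*$ and set $g(t,x,v)=f(t,x+tv,v)$. By \eqref{duhamel}, $g$ is absolutely continuous in $t$ for almost every $(x,v)$, and $\partial_tg=Q(f)(t,x+tv,v)$.

Take $\varphi=\min(|x|,n)$ and differentiate $\int\varphi\rho\,dx=\iint\varphi(x+tv)\,g\,dvdx$. The term containing $\partial_tg$ vanishes by \eqref{moments}, and the other is at most $RM$. Letting $n\to\infty$ gives $J(t)\leq J_0+RMt$. Since $|Q(f)|\leq C(\rho+f)$ on $[0,T]$, the function $(1+|x|)(g+|\partial_tg|)$ is bounded in $L^1_{x,v}$ there.

The two integrals which make up $L$ can be written as
\[
\iint(x+tv)\cdot v\;g(t,x,v)\,dvdx\,,\qquad\iiiint\max(|x+tv|,|y+tv'|)\,g(t,x,v)\,g(t,y,v')\,dvdx\,dv'dy\,.
\]
Their integrands are absolutely continuous in $t$. By the preceding bound, the derivatives are integrable in all variables, so the product rule and Fubini's theorem apply. For the first integral this gives \eqref{first}. In the second, the terms containing $\partial_tg$ vanish by \eqref{moments}, and the set where $|x+tv|=|y+tv'|$ is negligible. This gives \eqref{second}.

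\end{document}
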